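\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LP}{\mathrm{LP}}

\title{The Happy Nucleolus for Set Covering: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The happy nucleolus divides the cost of an optimum fractional set cover among the elements (players)
by lexicographically maximizing the sorted excesses of all coalitions.
Blauth, Ellerbrock, Traub, and Vygen proved that, for $m$ sets and $n$ players,
one may replace these exponentially many excesses by an explicit list of at most $mn$, or by any longer list that includes them.

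We give a short, self-contained proof of their theorem in its full form.
It compares the happy nucleolus with one competing allocation at a time
and finds a single entry of the list that decides the comparison.
Characterization-set theorems and linear spans are not needed.
Changing one choice in the proof shows that $m+n$ entries suffice once an optimum fractional cover is known.
\end{abstract}

\section{Introduction}

A \emph{set covering instance} $(P,\T,c)$ consists of a finite set $P$ of \emph{players},
a family $\T\subseteq 2^P$ with union $P$, and costs $c:\T\to\R_{\ge0}$.
We write $n=|P|$ and $m=|\T|$.
A \emph{cover} of $S\subseteq P$ is a family $\U\subseteq\T$ whose union contains $S$,
and its cost is $c(\U):=\sum_{T\in\U}c(T)$.

Suppose that each player $p$ is charged an amount $y_p\ge0$.
A \emph{coalition}, that is, a nonempty set $S\subseteq P$, has reason to leave
if its total charge $y(S):=\sum_{p\in S}y_p$ exceeds the cost of one of its covers.
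If no coalition is to have such a reason, then the most one can collect is
the cost $\LP$ of an optimum fractional cover \cite{DIN}.
By linear programming duality,
\begin{equation}\label{eq:duality}
\begin{aligned}
\LP \ &:= \ \min\Big\{\sum_{T\in\T}c(T)\,x_T \ : \ x\in\R_{\ge0}^{\T},\ \sum_{T\ni p}x_T\ge1 \text{ for all } p\in P\Big\}\\
&\phantom{:}= \ \max\big\{\,y(P) \ : \ y\in\R_{\ge0}^P,\ y(T)\le c(T)\text{ for all }T\in\T\,\big\}.
\end{aligned}
\end{equation}
Blauth, Ellerbrock, Traub, and Vygen \cite{BETV} proposed a canonical way of dividing this amount
and showed that it depends on few coalitions. The purpose of this note is to simplify their proof.

\subsection{The happy nucleolus}

We follow the terminology of \cite{BETV}. The candidate allocations form the simplex
\[
K \ := \ \{y\in\R_{\ge0}^P : y(P)=\LP\}.
\]

\begin{definition}[excess, happy nucleolus]
Let $\C$ consist of all pairs $(S,\U)$ of a coalition and one of its covers. For $y\in K$, put
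\[
\theta^y(S,\U) \ := \ c(\U)-y(S)
\qquad\text{and}\qquad
\theta^y(S) \ := \ \min\{\theta^y(S,\U) : \U\text{ is a cover of }S\}.
\]
These are the \emph{excesses} of the pair and of the coalition.
Listing $\theta^y(S)$ for all coalitions $S$ in nondecreasing order gives the vector $\theta^y$.
A \emph{happy nucleolus} is a lexicographic maximizer of $\theta^y$ over $y\in K$.
\end{definition}

A happy nucleolus exists: $K$ is nonempty and compact, and the entries of $\theta^y$ are continuous in $y$,
so they can be maximized one after another. Its uniqueness will come out of our proof.

\begin{example}\label{ex:small}
Let $P=\{1,2,3\}$, and let $\T$ consist of $\{1,2\}$ at cost $3$ and $P$ at cost $5$. Then $\LP=5$.
For every $y\in K$, the excess of $P$ is $0$, and the excesses of the three two-player coalitions sum to $3$.
All three equal $1$ only at $y=(1,1,3)$, where each singleton has excess $2$. So this is the happy nucleolus.
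\end{example}

\subsection{Related work}

The nucleolus is due to Schmeidler \cite{Sch}, and it is usually computed by a sequence of linear programs \cite{MPS}.
Huberman \cite{Hub} showed that, if the core is nonempty, one can discard every coalition
that can be split into parts at no extra cost.
Granot, Granot, and Zhu \cite{GGZ} and Reijnierse and Potters \cite{RP} gave general conditions,
in terms of linear spans, under which a family of coalitions is a \emph{characterization set}, meaning that it suffices to define the nucleolus.
See \cite{SS} for further families of this kind.

The only proof of Theorem~\ref{thm:main} below that we know of is the original one \cite[Section~2]{BETV},
and it belongs to this line of work.
It first establishes a lemma on systems of linear inequalities:
a lexicographic optimum for a subsystem is optimum for the whole system
if every row is spanned by rows of the subsystem with no larger slack.
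The lemma is then applied twice.
For the second application, one shows that the optimum for the small family has nonnegative slack on the relevant sets,
partitions an arbitrary coalition along a minimal cheapest cover,
and writes the incidence vector of each part as a signed combination of rows of the small family.

Our argument uses two known ideas, and we prove what we need of both.
The first is to test an allocation against one direction of change at a time.
It underlies Kohlberg's criterion \cite{Koh} and the description of the nucleolus
by objections and counterobjections \cite[Section~14.3]{OR}.
The second is that an excess which is a sum of nonnegative terms can change only if one of these terms does.
This goes back to Huberman \cite{Hub} and is also behind the partition step in \cite{BETV}.
Liu, Xiao, and Fang \cite[Section~5.1]{LXF} use it for a packing game, with a decomposition analogous to our identity \eqref{eq:sum}.

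\subsection{Main results}

\begin{definition}[determining family]
For $\bar\C\subseteq\C$ and $y\in K$, let $\theta^y[\bar\C]$ list the excesses $\theta^y(S,\U)$ of the pairs in $\bar\C$ in nondecreasing order.
The family $\bar\C$ \emph{determines the happy nucleolus} if the latter is the only
lexicographic maximizer of $\theta^y[\bar\C]$ over $y\in K$.
\end{definition}

The families introduced in \cite{BETV} are
\begin{align*}
\C^{*} \ &:= \ \big\{(S,\{T\}) : T\in\T,\ S\notin\{\emptyset,P\},\text{ and } S=T \text{ or } S=T\setminus\{p\}\text{ with } p\in T\big\},\\
\C^{**} \ &:= \ \big\{(S,\{T\})\in\C^* : \{T\}\text{ is a cheapest cover of }S\big\}.
\end{align*}
Both have at most $mn$ members.

\begin{theorem}[\cite{BETV}]\label{thm:main}
In any set covering instance, the happy nucleolus is unique,
and it is determined by each family $\bar\C$ with $\C^{**}\subseteq\bar\C\subseteq\C$.
\end{theorem}

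This is the result from which \cite{BETV} derives a polynomial-time algorithm.
Section~\ref{sec:proof} contains our proof; the only outside fact it uses is the duality \eqref{eq:duality}.

The simplification comes from running the argument in the opposite direction.
The original proof starts from an optimum for $\bar\C$ and accounts for every omitted pair.
We start from the happy nucleolus and, for each competitor, exhibit just one pair of $\C^{**}$.
We therefore never need to know anything about an optimum for $\bar\C$.
The lemma on inequality systems, the partition, and the signed combinations all disappear.
Membership in $\C^{**}$, rather than just $\C^*$, is automatic because the pair we find has smallest excess
among those that the competitor changes.

In Section~\ref{sec:linear} we observe that the same proof works for a subfamily of $\C^{**}$ with at most $m+n$ members.

\section{One pair per competitor suffices}\label{sec:proof}

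After two elementary observations, we prove Theorem~\ref{thm:main}.

\subsection{Sorted vectors and sums of slacks}

\begin{lemma}\label{lem:compare}
Let $a,b\in\R^I$, with $I$ finite, agree outside a nonempty set $D\subseteq I$.
If $\min_{i\in D}a_i>\min_{i\in D}b_i$, then $a$ is lexicographically greater than $b$ once both are sorted in nondecreasing order.
\end{lemma}

\begin{proof}
Let $t:=\min_{i\in D}b_i$. Every number below $t$ occurs equally often in $a$ and $b$, while $t$ occurs more often in $b$.
So where the sorted vectors first differ, $b$ has the entry $t$ and $a$ has a larger one.
\end{proof}

Next, let $\U$ be a cover of $S$. Let $k_p\in\mathbb{Z}_{\ge0}$ be the number of sets of $\U$ that contain $p$, reduced by one if $p\in S$.
Then $\sum_{T\in\U}v(T)=v(S)+\sum_{p\in P}k_pv_p$ for every $v\in K$, that is,
\begin{equation}\label{eq:sum}
\theta^v(S,\U) \ = \ \sum_{T\in\U}\big(c(T)-v(T)\big) \ + \ \sum_{p\in P}k_p\,v_p .
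\end{equation}
By \eqref{eq:duality}, some $v\in K$ satisfies $v(T)\le c(T)$ for all $T\in\T$, and by \eqref{eq:sum} this $v$ has no negative excess.
Hence a happy nucleolus $y$ has none either. In particular,
\begin{equation}\label{eq:happy}
y(T)\ \le\ c(T)\qquad\text{for all }T\in\T .
\end{equation}

\subsection{Finding the pair}

\begin{restated}
In any set covering instance, the happy nucleolus is unique,
and it is determined by each family $\bar\C$ with $\C^{**}\subseteq\bar\C\subseteq\C$.
\end{restated}

\begin{proof}
Let $y$ be a happy nucleolus and $z\in K\setminus\{y\}$.
We show that $\theta^y[\bar\C]$ is lexicographically greater than $\theta^z[\bar\C]$, which implies both assertions.
Say that $S\subseteq P$ \emph{moves} if $y(S)\ne z(S)$. Some singleton moves, but $\emptyset$ and $P$ do not. Put
\[
\mu \ := \ \min\{\theta^y(S) : S\text{ moves}\}.
\]

\noindent\textbf{Step 1:} \emph{Some coalition $S$ satisfies $\theta^z(S)<\theta^y(S)=\mu$.}

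Otherwise every moving $S$ has $\theta^y(S)>\mu$ or $\theta^z(S)>\theta^y(S)=\mu$.
For small $\varepsilon>0$, the point $w:=(1-\varepsilon)y+\varepsilon z\in K$ then has $\theta^w(S)>\mu$ for all moving $S$,
and $\theta^w(S)=\theta^y(S)$ for all other coalitions.
By Lemma~\ref{lem:compare}, $\theta^w$ is lexicographically greater than $\theta^y$, a contradiction.

\medskip
\noindent\textbf{Step 2:} \emph{There are $T\in\T$ and a set $R$ of the form $T$ or $T\setminus\{p\}$ with}
\begin{equation}\label{eq:witness}
c(T)-z(R) \ < \ c(T)-y(R) \ \le \ \mu .
\end{equation}

Apply \eqref{eq:sum} to the coalition $S$ from Step~1 and a cheapest cover $\U$ of $S$.
For $v=y$, the terms on the right are nonnegative by \eqref{eq:happy}, and they sum to $\mu$.
For $v=z$, their sum is smaller, so one of them decreases.
\begin{itemize}
\item[(a)] If it is a term $c(T)-v(T)$, take $R:=T$.
\item[(b)] If it is a term $k_pv_p$, then $k_p\ge1$ and $y_p>z_p\ge0$.
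So some $T\in\U$ contains $p$, and
\begin{equation}\label{eq:choice}
c(T)-y(T)+y_p \ \le \ \mu .
\end{equation}
As $y_p>0$, this gives $\theta^y(T)<\mu$, and so $z(T)=y(T)$.
Take $R:=T\setminus\{p\}$. Then $z(R)>y(R)$, which together with \eqref{eq:choice} is \eqref{eq:witness}.
\end{itemize}

\noindent\textbf{Step 3:} \emph{The pair $(R,\{T\})$ lies in $\C^{**}$ and decides the comparison.}

By \eqref{eq:witness}, $R$ moves. Hence $R\notin\{\emptyset,P\}$ and $\mu\le\theta^y(R)\le c(T)-y(R)\le\mu$.
So $\{T\}$ is a cheapest cover of $R$, and $(R,\{T\})\in\C^{**}\subseteq\bar\C$.
Let $D$ be the set of pairs in $\bar\C$ whose coalition moves.
At $y$, every pair in $D$ has excess at least $\mu$.
At $z$, the pair $(R,\{T\})\in D$ has excess less than $\mu$.
Lemma~\ref{lem:compare} completes the proof.
\end{proof}

Both cases of Step~2 occur in Example~\ref{ex:small}, where $y=(1,1,3)$.
Against $z=(2,2,1)$, the set $\{1,2\}\in\T$ decides, as in (a).
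Against $z=(0,2,3)$, no set of $\T$ moves, and (b) yields the pair $(\{2,3\},\{P\})$.

\section{A determining family of linear size}\label{sec:linear}

In case (b), any set $T\in\T$ that contains $p$ and satisfies \eqref{eq:choice} will do, and such a set can be named in advance.
Fix an optimum fractional cover $x$, and for each player $p$ fix a set $T_p\in\T$ with $p\in T_p$ and $x_{T_p}>0$. Let
\[
\C^\circ \ := \ \C^*\cap\Big(\big\{(T,\{T\}) : T\in\T\big\}\ \cup\ \big\{(T_p\setminus\{p\},\{T_p\}) : p\in P\big\}\Big).
\]
This family has at most $m+n$ members and is found by solving one linear program.

\begin{theorem}\label{thm:linear}
Each family $\bar\C$ with $\C^\circ\cap\C^{**}\subseteq\bar\C\subseteq\C$ determines the happy nucleolus.
In particular, $\C^\circ$ does.
\end{theorem}

\begin{proof}
By \eqref{eq:happy}, the happy nucleolus $y$ attains the maximum in \eqref{eq:duality}.
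Complementary slackness gives $y(T_p)=c(T_p)$ for every $p$.
In case (b) above we have $y_p\le k_py_p\le\mu$, so \eqref{eq:choice} holds for $T:=T_p$.
With this choice, the pair $(R,\{T\})$ lies in $\C^\circ\cap\C^{**}$ in both cases, and the rest of the proof is unchanged.
\end{proof}

Theorem~\ref{thm:linear} is consistent with the minimality of $\C^*$ shown in \cite[Section~3]{BETV}:
that result concerns families chosen without knowing $c$, whereas $\C^\circ$ depends on $c$ through $x$.
For $m=n$, the bound $m+n$ is tight up to an additive $2$,
since \cite[Section~4]{BETV} gives instances with $n$ sets in which every determining family has at least $2n-2$ members.
The pairs $(T_p\setminus\{p\},\{T_p\})$ play the role that the coalitions $P\setminus\{p\}$ have
in the characterization set of \cite{GGZ} for monotone cost games with nonempty core.

\end{document}
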